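\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E'}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Differential operators with variable coefficients]{Hypercyclic subspaces for differential operators with variable coefficients}
\author{Claude}
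\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Godefroy and Shapiro, every non-scalar differential operator with constant coefficients is hypercyclic on $C^\infty(\R^d)$. We determine what happens for operators of real principal type, of any order and with smooth coefficients, on a manifold $M$. Such an operator is hypercyclic on $C^\infty(M)$ if and only if it is mixing, if and only if it has a hypercyclic subspace, if and only if its transpose has no eigenfunction with compact support. The last condition always holds locally, and it holds globally if the coefficients are analytic and $M$ is connected and non-compact. In particular, we prove that in dimension at least two, the Laplacian of any connected non-compact Riemannian manifold and the wave operator of any globally hyperbolic spacetime are chaotic and have frequently hypercyclic subspaces.
\end{abstract}
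\maketitle

\section*{Introduction}

Throughout, $M$ is a connected smooth manifold of dimension $d\ge1$ without boundary, and functions are complex-valued. We write $\D(M)$ for the test functions, $\E(M)$ for the distributions with compact support and $\T$ for the unit circle.

An operator $T$ on a separable Fr\'echet space is hypercyclic if some vector has a dense orbit. It is mixing if, for all non-empty open sets $U$ and $V$, the set $T^n(U)$ meets $V$ for all large $n$. It is chaotic if it is hypercyclic and its periodic points are dense. A hypercyclic subspace is a closed infinite-dimensional subspace whose non-zero vectors all have a dense orbit. It is a frequently hypercyclic subspace if each of these orbits visits each non-empty open set along a set of times of positive lower density.

On complex Banach spaces, the hypercyclic operators with a hypercyclic subspace are described by their essential spectrum. This was proved by Gonz\'alez, Le\'on and Montes~\cite{Gonzalez} for weakly mixing operators, and recently by Barbosa~\cite{Barbosa} in general. The theory was extended to Fr\'echet spaces without continuous norm by Menet~\cite{Menet}. The basic examples there are the spaces $C^\infty(M)$ with $M$ non-compact, and their basic operators are the differential operators. One is thus led to ask which differential operators are hypercyclic on $C^\infty(M)$, and which of them have a hypercyclic subspace.

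For constant coefficients, Godefroy and Shapiro~\cite{Godefroy} showed that every non-scalar operator is hypercyclic on $C^\infty(\R^d)$, and Menet~\cite{Menet} obtained a hypercyclic subspace when $d=1$. Some special families with variable coefficients have been treated on spaces of entire functions (see \cite{BesMenet}, \cite{Kim} and \cite{Petersson}), but we know of no general result on $C^\infty(M)$. The proof of Godefroy and Shapiro rests on the exponential functions, which have no evident substitute. Moreover, the statement itself fails: the operator $e^{ix}\,d/dx$ is not hypercyclic on $C^\infty(\R)$ (Example~\ref{excomplex}).

We answer both questions for the operators of real principal type in the sense of Duistermaat and H\"ormander~\cite{DH}. This class contains the elliptic operators with real principal symbol and the wave operators of globally hyperbolic spacetimes, and it puts no restriction on the lower order terms. There is one obvious obstruction to hypercyclicity, namely an eigenvector of the transpose. Our main result (Theorem~\ref{main}) says that there is no other: \emph{an operator $P$ of real principal type is hypercyclic on $C^\infty(M)$ if and only if its transpose has no eigenfunction in $\D(M)$, and in this case every non-constant polynomial in $P$ is mixing and has a hypercyclic subspace.}

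In Section~\ref{criterion}, we characterize hypercyclicity within a much larger class of differential operators. A second obstruction appears there: a compactly supported distribution may be divisible by all powers of the transpose. In Section~\ref{principal}, we show that this cannot happen for operators of real principal type. The proof combines an estimate for non-real values of the spectral parameter with the Phragm\'en--Lindel\"of principle. In Section~\ref{frequent}, we obtain chaos and frequently hypercyclic subspaces under a convexity assumption.

Section~\ref{examples} contains the applications. Every operator with real principal symbol and simple characteristics is mixing on small open sets (Section~\ref{local}). An operator of real principal type with analytic coefficients is hypercyclic exactly when $M$ is non-compact (Section~\ref{analytic}). We then treat Laplace and wave operators (Section~\ref{geometric}). Finally, we show that the main result fails if either of the two conditions defining real principal type is removed (Section~\ref{counter}).

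\section{A criterion for hypercyclic differential operators}\label{criterion}

We fix a smooth positive density on $M$ and write $\langle u,f\rangle$ for the bilinear pairing between $\E(M)$ and $C^\infty(M)$. Let $P$ be a linear differential operator of order $m\ge1$ with smooth coefficients. We always denote its transpose by $Q$, so that $\langle Qu,f\rangle=\langle u,Pf\rangle$. By an \emph{eigenfunction of $Q$} we mean a non-zero $u\in\D(M)$ such that $Qu=\lambda u$ for some $\lambda\in\C$.

If $K\subset M$ is compact, $\E(K)$ is the space of distributions supported in $K$. We let $H^s_K$ be the Hilbert space of those which belong to the Sobolev space $H^s_{\rm loc}(M)$, with norm $\|\cdot\|_s$. The $L^2$ norm is written $\|\cdot\|$. The seminorms
\[\rho_{K,s}(f)=\sup\{|\langle u,f\rangle| : u\in H^s_K,\ \|u\|_s\le1\}\]
are continuous on $C^\infty(M)$, and every continuous seminorm is dominated by a multiple of one of them.

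\begin{definition}
The operator $P$ satisfies \emph{condition} (R) if for all $\lambda\in\C$, $s\in\R$ and $u\in\E(M)$,
\[(Q-\lambda)u\in H^s_{\rm loc}(M)\quad\Longrightarrow\quad u\in H^s_{\rm loc}(M).\]
\end{definition}

All elliptic operators satisfy condition (R), as do all non-scalar operators with constant coefficients \cite[Section 10.3]{Hormander}. We will see that this is also true of the operators of real principal type.

\begin{lemma}\label{apriori}
Suppose that $P$ satisfies condition \emph{(R)} and that $Q$ has no eigenfunction. Then $Q-\lambda$ is injective on $\E(M)$ for every $\lambda\in\C$. Moreover, for any compact set $K$, any $s\in\R$ and any $\lambda\in\C$, there exists $C>0$ such that
\[\|u\|_s\le C\|(Q-\lambda)u\|_s\]
whenever $u\in\E(K)$ and $(Q-\lambda)u\in H^s_K$.
\end{lemma}
\begin{proof}
By (R), any $u\in\E(M)$ with $(Q-\lambda)u=0$ is smooth, and thus zero. The space $\{u\in H^{s-1}_K:(Q-\lambda)u\in H^s_K\}$ is complete for the norm $\|u\|_{s-1}+\|(Q-\lambda)u\|_s$ and is contained in $H^s_K$. By the closed graph theorem, we have on this space
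\[\|u\|_s\le C\big(\|u\|_{s-1}+\|(Q-\lambda)u\|_s\big).\]
Suppose that $\|u_j\|_s=1$ and $\|(Q-\lambda)u_j\|_s\to0$. By Rellich's theorem, a subsequence converges in $H^{s-1}_K$ to some $u$. Then $(Q-\lambda)u=0$ and $\|u\|_{s-1}\ge1/C$, which is impossible.
\end{proof}

For a compact set $K$, we let
\[V_K=\bigcap_{n\ge1}Q^n\big(\E(K)\big).\]
The next lemma is a version of Kato's theorem on the stability of the generalized range of a semi-Fredholm operator~\cite{Kato}.

\begin{lemma}\label{kato}
Suppose that $P$ satisfies condition \emph{(R)} and that $Q$ has no eigenfunction. For $v\in H^s_K$, the following assertions are equivalent:
\begin{enumerate}[\upshape (a)]
\item $v\in V_K$;
\item the set $Z=\{\lambda\in\C:v\in(Q-\lambda)\E(K)\}$ has an accumulation point in $\C$;
\item $Z=\C$.
\end{enumerate}
If they hold, the solution $u(\lambda)\in\E(K)$ of $(Q-\lambda)u(\lambda)=v$ is an entire function with values in $H^s_K$, and
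\[u(\lambda)=\sum_{n\ge0}\lambda^nu_{n+1},\qquad\text{where } u_n\in V_K \text{ and } Q^nu_n=v.\]
\end{lemma}
\begin{proof}
Let $H=H^s_K$ and $\mu\in\C$. By Lemma~\ref{apriori}, the subspace
\begin{equation}\label{range}
R_\mu=H\cap(Q-\mu)\E(K)
\end{equation}
is closed in $H$. If $\Pi_\mu$ is the orthogonal projection onto $R_\mu$, the same lemma gives a bounded operator $L_\mu$ on $H$ such that $(Q-\mu)L_\mu=\Pi_\mu$. For $\lambda$ close to $\mu$, let
\[w(\lambda)=\sum_{n\ge0}(\lambda-\mu)^nL_\mu^{n+1}v.\]
This is the unique solution in $H$ of $w=L_\mu(v+(\lambda-\mu)w)$, and therefore
\begin{equation}\label{defect}
(Q-\lambda)w(\lambda)-v=\sum_{n\ge0}(\lambda-\mu)^n(\Pi_\mu-I)L_\mu^nv.
\end{equation}
If $v=(Q-\lambda)u$ with $u\in\E(K)$, then $u\in H$ and $(Q-\mu)u=v+(\lambda-\mu)u$, so that $u=w(\lambda)$. Near $\mu$, the set $Z$ is thus the zero set of the holomorphic function~\eqref{defect}. Hence every accumulation point of $Z$ is an interior point of $Z$. The set of accumulation points is then open and closed, which shows that (b) and (c) are equivalent. It also follows that $u(\lambda)$ is entire when they hold.

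Taking $\mu=0$ in \eqref{defect}, we see that (c) holds if and only if $L_0^nv\in R_0$ for all $n\ge0$. In that case, $u_n=L_0^nv$ satisfies $Qu_{n+1}=u_n$, so that $v$ and all the $u_n$ belong to $V_K$. Conversely, suppose that $v=Q^ny$ with $y\in\E(K)$. By (R), the distributions $Q^{n-1}y,\dots,Qy,y$ belong to $H$, and $L_0^jv=Q^{n-j}y\in R_0$ for $j<n$. Thus (a) implies (c).
\end{proof}

We can now characterize hypercyclicity under condition (R). We apply the eigenvalue argument of Godefroy and Shapiro in the dual of each space $H^s_K$, so that no global solution of $Pf=\lambda f$ is needed. For related criteria on Banach spaces, see~\cite{Feldman}.

\begin{theorem}\label{general}
If $P$ satisfies condition \emph{(R)}, the following assertions are equivalent:
\begin{enumerate}[\upshape (1)]
\item $P$ is hypercyclic on $C^\infty(M)$;
\item $F(P)$ is mixing on $C^\infty(M)$ for every non-constant polynomial $F$;
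\item $Q$ has no eigenfunction, and $V_K=\{0\}$ for every compact set $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$. This follows from Birkhoff's transitivity theorem.

$(1)\Rightarrow(3)$. If $u$ were an eigenfunction of $Q$, the numbers $\langle u,P^nf\rangle=\lambda^n\langle u,f\rangle$ would be dense in $\C$ for some $f$, which is absurd. Let now $v\in V_K\cap H^s_K$. By Lemma~\ref{kato}, we have $v=Q^nu_n$ with $(u_n)$ bounded in $H^s_K$. If $f$ is a hypercyclic vector, then $P^{n_k}f\to0$ along some subsequence, and
\[\langle v,f\rangle=\langle u_{n_k},P^{n_k}f\rangle\longrightarrow0.\]
Since the hypercyclic vectors are dense, $v=0$.

$(3)\Rightarrow(2)$. Let $T=F(P)$, and fix $H=H^s_K$. We first prove the following claim: \emph{if $(u_n)$ and $(v_n)$ are bounded sequences in $H$ with $v_n=F(Q)^nu_n$, then both tend weakly to $0$.}

Let $N_\lambda\subset H^*$ be the annihilator of the closed subspace $R_\lambda$ defined in \eqref{range}. If $\Lambda\subset\C$ is open and non-empty, Lemma~\ref{kato} gives $\bigcap_{\lambda\in\Lambda}R_\lambda\subset V_K=\{0\}$. Since $H$ is reflexive, the spaces $N_\lambda$, $\lambda\in\Lambda$, span a dense subspace of $H^*$.

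Let $\ell\in N_\lambda$. If $w$ and $(Q-\mu)w$ belong to $H$, then $(Q-\lambda)w\in R_\lambda$, and thus $\ell((Q-\mu)w)=(\lambda-\mu)\ell(w)$. We split $F^n$ into linear factors and apply them to $u_n$ one at a time. By (R), all the intermediate distributions belong to $H$, so that
\[\ell(v_n)=F(\lambda)^n\ell(u_n).\]
Hence $\ell(v_n)\to0$ if $|F(\lambda)|<1$, and $\ell(u_n)\to0$ if $|F(\lambda)|>1$. The claim follows by taking $\Lambda=\{|F|<1\}$ and $\Lambda=\{|F|>1\}$.

Now let $f,g\in C^\infty(M)$ and
\[\delta_n=\inf\{\rho_{K,s}(f-h)+\rho_{K,s}(g-T^nh):h\in C^\infty(M)\}.\]
Each smooth function $h$ defines an element of $H^*$ of norm $\rho_{K,s}(h)$. By the Hahn--Banach theorem in $H^*\times H^*$, there exist $u_n,v_n$ in the unit ball of $H$ such that
\[\langle v_n,f\rangle-\langle u_n,g\rangle=\delta_n\quad\text{and}\quad\langle v_n,h\rangle=\langle u_n,T^nh\rangle\ \text{ for all }h\in C^\infty(M).\]
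The second relation means that $v_n=F(Q)^nu_n$. By the claim, $\delta_n\to0$. As $K$, $s$, $f$ and $g$ are arbitrary, $T$ is mixing.
\end{proof}

To pass from mixing to hypercyclic subspaces, we use a special case of a criterion of Menet.

\begin{theorem}[{\cite[Theorem 1.12]{Menet}}]\label{menet}
Let $X$ be a separable Fr\'echet space whose topology is given by an increasing sequence of seminorms $(p_n)$, and let $T$ be an operator on $X$ satisfying the Hypercyclicity Criterion along $(n_j)$. Suppose that there are closed subspaces $E_1\supset E_2\supset\cdots$ such that $E_j\cap\ker p_1$ has infinite codimension in $E_j$ and
\[p_n(T^{n_j}x)\le p_{n+1}(x)\qquad(n,j\ge1,\ x\in E_j).\]
Then $T$ has a hypercyclic subspace.
\end{theorem}

The construction below adapts the one given for $C^\infty(\R)$ in \cite[Lemma 2.1]{Menet}.

\begin{prop}\label{subspace}
If $M$ is not compact, every mixing differential operator $T$ on $C^\infty(M)$ has a hypercyclic subspace.
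\end{prop}
\begin{proof}
By \cite{BesPeris}, $T$ satisfies the Hypercyclicity Criterion along some sequence $(n_j)$. Let $K_0=\emptyset$, and let $(K_n)_{n\ge1}$ be an exhaustion of $M$ by compact sets such that $K_{n-1}\subset\operatorname{int}K_n$ and $K_n\setminus K_{n-1}$ has non-empty interior. We fix a Riemannian metric and let $p_n(f)=\max_{l\le n}\sup_{K_n}|\nabla^lf|$.

Choose pairwise disjoint non-empty open sets $W_{k,n}\subset K_n\setminus K_{n-1}$ for $k,n\ge1$. For each $k$, we choose non-zero functions $\varphi_{k,n}\in\D(W_{k,n})$ by induction on $n$, in such a way that
\[\sup|\varphi_{k,n+1}|\ge\max_{j\le k}\,p_n\big(T^{n_j}(\varphi_{k,1}+\dots+\varphi_{k,n})\big).\]
The sum $e_k=\sum_n\varphi_{k,n}$ is locally finite. Since $T$ does not enlarge supports, we have $p_n(T^{n_j}e_k)\le p_{n+1}(e_k)$ for $j\le k$. The functions $e_k$ have disjoint supports, so any finite sum $f=\sum_{k\ge j}a_ke_k$ satisfies
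\[p_n(T^{n_j}f)=\max_k|a_k|\,p_n(T^{n_j}e_k)\le\max_k|a_k|\,p_{n+1}(e_k)=p_{n+1}(f),\]
and $p_1(f)\ne0$ unless $f=0$. Theorem~\ref{menet} therefore applies to the subspaces $E_j=\overline{\operatorname{span}}\{e_k:k\ge j\}$.
\end{proof}

\section{Operators of real principal type}\label{principal}

Let $p$ be the principal symbol of $P$. If $p$ is real, a \emph{bicharacteristic} is an integral curve of the Hamilton field $H_p$ contained in the set $\{p=0\}\subset T^*M\setminus0$.

\begin{definition}[{\cite{DH}, \cite[Section 26.1]{Hormander}}]
The operator $P$ is of \emph{real principal type} if, after multiplication of $P$ by a non-zero constant,
\begin{enumerate}[\upshape (i)]
\item the principal symbol $p$ is real;
\item no maximal bicharacteristic stays over a compact subset of $M$.
\end{enumerate}
\end{definition}

The constant factor plays no role in this section, and we assume that $p$ is real. The principal symbol of $Q-\lambda$ is then $q=(-1)^mp$ for every $\lambda$, so it also satisfies (i) and (ii). We start with a standard fact.

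\begin{lemma}\label{gain}
Let $P$ be of real principal type. If $u\in\E(M)$ and $(Q-\lambda)u\in H^s_{\rm loc}(M)$, then $u\in H^{s+m-1}_{\rm loc}(M)$. In particular, $P$ satisfies condition \emph{(R)}.
\end{lemma}
\begin{proof}
Where $q\ne0$, the distribution $u$ is microlocally in $H^{s+m}$. On a bicharacteristic, it is microlocally in $H^{s+m-1}$ at every point as soon as this holds at one point \cite[Theorem 26.1.4]{Hormander}. By (ii), each maximal bicharacteristic has a point over the complement of $\supp u$.
\end{proof}

We fix a Riemannian metric and identify functions on the unit cosphere bundle $S^*M$ with homogeneous functions of degree $0$ on $T^*M\setminus0$. The following escape function is classical as well.

\begin{lemma}\label{escape}
Let $P$ be of real principal type and $K$ a compact set. There exists a real function $a\in\D(S^*M)$ such that $H_qa>0$ at all points of $\{q=0\}$ over $K$.
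\end{lemma}
\begin{proof}
The field $|\xi|^{1-m}H_q$ is invariant under dilations and induces a field $Y$ on $S^*M$. By (ii), no maximal integral curve of $Y$ in $\{q=0\}$ stays over a compact set. In particular, these curves are injective.

Let $z$ be a point of $\{q=0\}\cap S^*M$ over $K$. At some time $\tau_1\ne0$, the curve through $z$ is not over $K$. Suppose first that $\tau_1>0$. Near this arc there are coordinates $(\tau,y)\in\,]-\eta,\tau_1+\eta[\,\times W$, with $0<\eta<\tau_1$, in which $Y=\partial_\tau$, $z=(0,0)$, and no point with $\tau>\tau_1-\eta$ lies over $K$. Take $\chi\in\D(W)$ with $\chi\ge0$ and $\chi(0)>0$. Take a real function $\psi\in\D(]-\eta,\tau_1+\eta[)$ with $\psi'(0)>0$ and $\psi'(\tau)\ge0$ for $\tau\le\tau_1-\eta$. Then $a_z=\psi(\tau)\chi(y)$ satisfies $Ya_z\ge0$ over $K$ and $Ya_z(z)>0$. If $\tau_1<0$, we do the same for $-Y$ and change the sign of $a_z$. By compactness, a finite sum of functions $a_z$ has the required property.
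\end{proof}

The key point is that $Q-\lambda$ satisfies, on every non-real ray, the same estimate as a symmetric operator. This is not immediate, since the lower order terms are arbitrary and $Q$ is not assumed to be elliptic.

\begin{prop}\label{ray}
Let $P$ be of real principal type and of order $m\ge2$. For any compact set $K$ and any $\theta\in\R\setminus\pi\Z$, there exist $C,r_0>0$ such that
\[r\|u\|\le C\|(Q-re^{i\theta})u\|\qquad(r\ge r_0,\ u\in H^m_K).\]
\end{prop}
\begin{proof}
After enlarging $K$, it suffices to consider smooth functions $u$ supported in $K$. Replacing $Q$ by $-Q$ if necessary, we may assume that $\sin\theta<0$. We denote by $(\cdot,\cdot)$ the inner product of $L^2$, and all pseudodifferential operators below are classical and properly supported.

Since $q$ is real, we have $Q=Q_0+iQ_1$, where $Q_0$ and $Q_1$ are formally self-adjoint and $Q_1$ has order at most $m-1$. Let $q_1$ be the symbol of degree $m-1$ of $Q_1$, which is real. With $a$ given by Lemma~\ref{escape}, we choose $N$ so large that
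\[NH_qa+q_1>0\quad\text{on $\{q=0\}$ over $K$}.\]
Let $g=ce^{2Na}$, where the constant $c$ is such that $g\ge2$. Let $E$ be an operator of order $0$ with principal symbol $\sqrt{g-1}$, and let $G=I+E^*E$. Then $G$ is formally self-adjoint, has principal symbol $g$, and satisfies $(Gu,u)\ge\|u\|^2$.

We have $\im(Qu,Gu)=(Wu,u)$, where
\[W=\frac1{2i}(GQ-Q^*G)=\frac1{2i}[G,Q_0]+\frac12(GQ_1+Q_1G).\]
This operator has order $m-1$ and principal symbol $\frac12H_qg+gq_1=g(NH_qa+q_1)$. Let $J$ be an operator with principal symbol $|\xi|^{-(m+1)/2}$. For $N'$ large enough, the principal symbol
\[g(NH_qa+q_1)+N'q^2|\xi|^{-m-1}\]
of $W+N'(JQ)^*JQ$ is positive everywhere over $K$. By G\aa rding's inequality, this operator is bounded from below on the test functions supported in $K$. Therefore
\begin{equation}\label{garding}
\im(Qu,Gu)\ge-C\|u\|^2-C\|Qu\|^2_{-(m+1)/2}.
\end{equation}
Let $\lambda=re^{i\theta}$ and $f=(Q-\lambda)u$. Since
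\[\im(f,Gu)=\im(Qu,Gu)+r|\sin\theta|\,(u,Gu),\]
we deduce from \eqref{garding} that
\begin{equation}\label{step}
r|\sin\theta|\,\|u\|^2\le C\big(\|f\|\,\|u\|+\|u\|^2+\|Qu\|^2_{-(m+1)/2}\big).
\end{equation}

It remains to estimate the last term. By interpolation,
\[\|Qu\|^2_{-(m+1)/2}\le C\|Qu\|_{-1}\|Qu\|_{-m}\le C\big(\|f\|+r\|u\|_{-1}\big)\|u\|.\]
The equation $\lambda u=Qu-f$ gives $r\|u\|_{-m}\le C(\|u\|+\|f\|)$. As $-m<-1<0$, we get for every $\varepsilon>0$
\[r\|u\|_{-1}\le\varepsilon r\|u\|+C_\varepsilon r\|u\|_{-m}\le\varepsilon r\|u\|+C'_\varepsilon(\|u\|+\|f\|).\]
Inserting these bounds into \eqref{step}, we obtain
\[r|\sin\theta|\,\|u\|\le C\varepsilon r\|u\|+C''_\varepsilon(\|u\|+\|f\|),\]
where $C$ does not depend on $\varepsilon$ and no constant depends on $r$ or $u$. We conclude by choosing first $\varepsilon$ small and then $r_0$ large.
\end{proof}

We now remove the second obstruction in Theorem~\ref{general}. The use of the Phragm\'en--Lindel\"of principle is modelled on the completeness theorems of Keldysh~\cite{Keldysh}. We need Carleman's inequality \cite[Theorem XI.6.27]{DS} in the following form: if $A$ is a Hilbert--Schmidt operator with spectrum $\{0\}$ and Hilbert--Schmidt norm $\|A\|_{\rm HS}$, then
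\begin{equation}\label{carleman}
\|(I-A)^{-1}\|\le\exp\big(\tfrac12(1+\|A\|_{\rm HS}^2)\big).
\end{equation}

\begin{prop}\label{nodivisible}
If $P$ is of real principal type and $Q$ has no eigenfunction, then $V_K=\{0\}$ for every compact set $K$.
\end{prop}
\begin{proof}
Suppose that $v\in V_K$ is non-zero, and let $u(\lambda)$ and $u_n$ be as in Lemma~\ref{kato}. It suffices to prove that $u(\lambda)\equiv0$.

\emph{Case $m\ge2$.} The distributions $u_n$ are non-zero elements of $V_K$, and by Lemma~\ref{gain} each is at least one derivative smoother than the previous one. We may thus assume that $v\in H^m_K$. Then $u(\lambda)\in H^m_K$, and Proposition~\ref{ray} gives
\begin{equation}\label{decay}
\|u(re^{i\theta})\|=O(1/r)\quad\text{as $r\to\infty$, for each }\theta\notin\pi\Z.
\end{equation}

We next show that $u(\lambda)$ has finite order. By Lemmas~\ref{apriori} and~\ref{kato}, the space $V=V_K\cap H^0_K$ is closed in $H^0_K$, and there is a bounded operator $B:V\to V$ with $QB=I$. Fix an integer $k>d/2$. By Lemma~\ref{gain} and the closed graph theorem, $B^k$ maps $V$ continuously into $H^k_K$. The inclusion of $H^k_K$ in $H^0_K$ is Hilbert--Schmidt, and hence so is $B^k$. If $B^kw=\mu w$ with $\mu\ne0$, then $(Q^k-\mu^{-1})w=0$, and $w=0$ because every $Q-\lambda$ is injective. The spectrum of the compact operator $B^k$ is therefore $\{0\}$. Since
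\[u(\lambda)=\sum_{n\ge0}\lambda^nB^{n+1}v=(I-\lambda^kB^k)^{-1}\sum_{j=0}^{k-1}\lambda^jB^{j+1}v,\]
inequality \eqref{carleman} gives $\|u(\lambda)\|\le C\exp(C|\lambda|^{2k})$.

We can divide the plane into finitely many sectors of angle less than $\pi/(2k)$, bounded by non-real rays. By \eqref{decay} and the Phragm\'en--Lindel\"of principle, $u(\lambda)$ is bounded on each of them. It is thus constant, and it is zero by \eqref{decay}.

\emph{Case $m=1$.} After multiplication by a constant, $P=X+c$, where $X$ is a real vector field and $c\in C^\infty(M)$. We first check that no maximal integral curve of $X$ stays in a compact set. The Hamilton flow is the cotangent lift of the flow of $X$, up to the direction of time. If such a curve existed, (ii) would show that no non-zero covector annihilates $X$ along it, so that $d=1$. Condition (ii) also shows that $X$ has no zero, so $M$ would be a circle. In a suitable periodic coordinate we would have $Q=-\partial_t+b(t)$. This operator has an eigenfunction, whose eigenvalue is the mean of $b$, contrary to our assumption.

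It follows that every integral curve leaves $K$ in both directions of time, since otherwise its limit set would contain a complete integral curve lying in $K$. Let $x_0\in K$. There are then $\tau_-<0<\tau_+$ and a neighbourhood $W$ of $x_0$ with the following property. For $\varphi\in\D(W)$, the transport equation $\partial_\tau\varphi_\tau=P\varphi_\tau$, $\varphi_0=\varphi$, has a solution in $\D(M)$ for $\tau_-\le\tau\le\tau_+$, and the supports of $\varphi_{\tau_-}$ and $\varphi_{\tau_+}$ do not meet $K$. The derivative of $e^{-\lambda\tau}\langle u(\lambda),\varphi_\tau\rangle$ with respect to $\tau$ is $e^{-\lambda\tau}\langle v,\varphi_\tau\rangle$, so that
\[\langle u(\lambda),\varphi\rangle=-\int_0^{\tau_+}e^{-\lambda\tau}\langle v,\varphi_\tau\rangle\,d\tau=\int_{\tau_-}^0e^{-\lambda\tau}\langle v,\varphi_\tau\rangle\,d\tau.\]
The first integral is bounded for $\re\lambda\ge0$ and tends to $0$ as $\lambda\to+\infty$. The second is bounded for $\re\lambda\le0$. By Liouville's theorem, $u(\lambda)$ vanishes on $W$. As $x_0$ is arbitrary, $u(\lambda)\equiv0$.
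\end{proof}

We arrive at our main result.

\begin{theorem}\label{main}
Let $P$ be a differential operator of real principal type on $M$. The following assertions are equivalent:
\begin{enumerate}[\upshape (1)]
\item $P$ is hypercyclic on $C^\infty(M)$;
\item $F(P)$ is mixing for every non-constant polynomial $F$;
\item $F(P)$ has a hypercyclic subspace for every non-constant polynomial $F$;
\item the transpose of $P$ has no eigenfunction in $\D(M)$.
\end{enumerate}
If they hold, $M$ is not compact.
\end{theorem}
\begin{proof}
Assertions (1), (2) and (4) are equivalent by Lemma~\ref{gain}, Theorem~\ref{general} and Proposition~\ref{nodivisible}. Clearly (3) implies (1).

Suppose that (4) holds and that $M$ is compact. By (ii), $Q$ is elliptic. It has the same principal symbol as $Q^*$, so its index is zero. Being injective, it maps $C^\infty(M)$ onto itself. Hence $C^\infty(M)\subset V_M$, which contradicts Proposition~\ref{nodivisible}. Thus $M$ is not compact, and (3) follows from (2) and Proposition~\ref{subspace}.
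\end{proof}

\section{Existence of frequently hypercyclic subspaces}\label{frequent}

Periodic points are global solutions of differential equations. To obtain them, we use Malgrange's notion of convexity for supports~\cite{Malgrange}, made uniform in the spectral parameter.

\begin{definition}
The manifold $M$ is \emph{uniformly $P$-convex} if for every compact set $K$ there is a compact set $K'\supset K$ such that, for all $\lambda\in\C$ and $u\in\E(M)$,
\[\supp\,(Q-\lambda)u\subset K\quad\Longrightarrow\quad\supp u\subset K'.\]
\end{definition}

\begin{prop}\label{span}
Suppose that $P$ is hypercyclic and satisfies condition \emph{(R)}, and that $M$ is uniformly $P$-convex. Then:
\begin{enumerate}[\upshape (1)]
\item for every $\lambda$, the annihilator of $\ker(P-\lambda)$ in $\E(M)$ is $(Q-\lambda)\E(M)$;
\item if $\Lambda\subset\C$ has an accumulation point in $\C$, the spaces $\ker(P-\lambda)$, $\lambda\in\Lambda$, span a dense subspace of $C^\infty(M)$.
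\end{enumerate}
\end{prop}
\begin{proof}
For (1), we have to show that $(Q-\lambda)\E(M)$ is weak$^*$ closed. By the Banach--Dieudonn\'e theorem, it suffices to consider its intersection with the unit ball of each space $H^s_K$. This is also the intersection of that ball with $(Q-\lambda)\E(K')$. It is convex, and it is closed in $H^s_K$ by Lemma~\ref{apriori}. It is therefore weakly compact in $H^s_K$, and hence weak$^*$ compact in $\E(M)$.

For (2), suppose that $v\in\E(K)$ annihilates all these spaces. By (1), we have $v\in(Q-\lambda)\E(K')$ for every $\lambda\in\Lambda$. Lemma~\ref{kato} gives $v\in V_{K'}$, and so $v=0$ by Theorem~\ref{general}.
\end{proof}

Bayart and Matheron \cite[Theorem 1.1]{Bayart} proved the following for an operator $T$ on a complex separable Fr\'echet space. If, for every countable set $D\subset\T$, the eigenvectors with eigenvalues in $\T\setminus D$ span a dense subspace, then $T$ preserves a weakly mixing Gaussian measure with full support. We will use such a measure in place of the Frequent Universality Criterion, on which the construction of frequently hypercyclic subspaces by Bonilla and Grosse-Erdmann~\cite{Bonilla} is based.

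\begin{theorem}\label{fhc}
Suppose that $P$ is hypercyclic and satisfies condition \emph{(R)}, and that $M$ is uniformly $P$-convex. Then $P$ is chaotic and frequently hypercyclic. If moreover the restrictions to some compact set of the solutions of $Pf=0$ form an infinite-dimensional space, then $P$ has a frequently hypercyclic subspace.
\end{theorem}
\begin{proof}
Proposition~\ref{span}, applied to the roots of unity, shows that $P$ is chaotic. Applied to the sets $\T\setminus D$, it provides a weakly mixing invariant Gaussian measure $\mu$ with full support. By the ergodic theorem, $P$ is frequently hypercyclic.

Under the additional assumption, the topology of $C^\infty(M)$ is given by an increasing sequence of seminorms $(p_n)$ such that $\ker P\cap\ker p_1$ has infinite codimension in $\ker P$. By \cite[Corollary 1.5, Theorem 1.7 and Proposition 1.8]{Menet}, there exist $(e_j)\subset\ker P$ and $\eta>0$ with the following property. If $\sum_jp_j(f_j-e_j)<\eta$, then $(f_j)$ is a basic sequence, and every convergent series $\sum_ja_jf_j$ has bounded coefficients.

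Continuous seminorms are integrable for a Gaussian measure, so we can choose $\varepsilon_j>0$ such that $\sum_j\varepsilon_j\int p_j\,d\mu<\eta$. Let $\nu=\mu^{\otimes\N}$. Then
\begin{equation}\label{small}
\sum_j\varepsilon_jp_j(x_j)<\eta
\end{equation}
on a set of sequences $(x_j)$ of positive $\nu$-measure. For $k,n\ge1$ and $U$ in a countable base of non-empty open sets, let
\[A(k,n,U)=\Big\{(x_j):\varepsilon_kx_k\in U,\ \sum_{j\ne k}\varepsilon_jp_n(x_j)<\frac1n\Big\}.\]
This set has positive measure. Indeed, a sufficiently remote tail of the series is less than $1/(2n)$ with positive probability. The finitely many remaining coordinates are independent of this tail, and their law has full support.

Since $\mu$ is weakly mixing, the map $S(x_j)_j=(Px_j)_j$ is ergodic for $\nu$. We can therefore fix a sequence $x=(x_j)$ which satisfies \eqref{small} and whose orbit under $S$ visits each set $A(k,n,U)$ with positive density. Let $f_j=e_j+\varepsilon_jx_j$, and let $h=\sum_ja_jf_j$ be a non-zero element of the closed span of $(f_j)$. After multiplication by a scalar, we have $a_k=1$ for some $k$ and $|a_j|\le b$ for all $j$. For $i\ge1$, we have $P^ih=\sum_ja_j\varepsilon_jP^ix_j$. Consequently,
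\[S^ix\in A(k,n,U)\quad\Longrightarrow\quad P^ih\in U+\{f:p_n(f)\le b/n\}.\]
Every non-empty open set contains a set of the latter form, so $h$ is frequently hypercyclic.
\end{proof}

\section{Some examples}\label{examples}

\subsection{Operators on small open sets}\label{local}

We first show that condition (4) of Theorem~\ref{main} always holds locally. We use a commutator argument of H\"ormander~\cite{Thesis} and observe that it is uniform in the spectral parameter.

\begin{theorem}
Let $P$ be an operator with smooth coefficients near $0\in\R^d$. Suppose that its principal symbol $p$ is real and that $\partial_\xi p(0,\xi)\ne0$ for $\xi\ne0$. Then there exists $\varepsilon>0$ such that, for every domain $\Omega$ contained in the ball $B(0,\varepsilon)$, the operator $P$ is mixing on $C^\infty(\Omega)$ and has a hypercyclic subspace.
\end{theorem}
\begin{proof}
The constants $c$ and $C$ below do not depend on $\varepsilon$. Let $Y$ be the field introduced in Lemma~\ref{escape}. Near $0$, the projections $x(\tau)$ of its integral curves satisfy $|x'|\ge c$ and $|x''|\le C$. They thus travel a distance at least $c^2/(2C)$ in time $c/C$. For small $\varepsilon$, the operator $P$ is therefore of real principal type on $\Omega$.

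Let $u\in\D(B(0,\varepsilon))$ satisfy $Qu=\lambda u$. We write $Q=Q_0+iQ_1$ as before and let $A=Q_0-\lambda$. Then
\[\|A^*u\|=\|Au\|=\|Q_1u\|\le C\|u\|_{m-1}.\]
The operators $D_j=i[Q_0,x_j]=i[A,x_j]$ are formally self-adjoint, of order $m-1$, with principal symbols $\partial q/\partial\xi_j$. By freezing the coefficients at $0$ and using Poincar\'e's inequality, we have for small $\varepsilon$
\[\|u\|_{m-1}^2\le C\sum_j\|D_ju\|^2\qquad\text{and}\qquad\|x_ju\|_{m-1}\le C\varepsilon\|u\|_{m-1}.\]
On the other hand, since $A^*D_j=D_jA^*+[Q_0,D_j]$,
\[\|D_ju\|^2=i(D_jx_ju,A^*u)+i(x_ju,[Q_0,D_j]u)-i(Au,x_jD_ju).\]
The operator $[Q_0,D_j]$ has order at most $2m-2$, so each of the three terms is bounded by $C\varepsilon\|u\|^2_{m-1}$. Hence $\|u\|^2_{m-1}\le C\varepsilon\|u\|^2_{m-1}$, where $C$ does not depend on $\lambda$. For small $\varepsilon$ this forces $u=0$, and Theorem~\ref{main} applies.
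\end{proof}

\subsection{Operators with analytic coefficients}\label{analytic}

In the analytic case, the global condition also disappears.

\begin{theorem}
Let $P$ be an operator of real principal type with analytic coefficients on a real-analytic manifold $M$. Then $P$ is hypercyclic on $C^\infty(M)$ if and only if $M$ is not compact. In this case, $P$ is mixing and has a hypercyclic subspace.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, we only have to exclude an eigenfunction $u$ of $Q$ when $M$ is not compact. Viewed as a density, $u$ satisfies an equation with analytic coefficients and principal symbol $q$. Its analytic wave front set is therefore contained in $\{q=0\}$ \cite[Theorem 8.6.1]{Hormander} and is a union of maximal bicharacteristics (\cite{Hanges}, \cite[Section 9]{Sjostrand}). Since it lies over the compact set $\supp u$, it is empty by (ii). Thus this density is analytic and has compact support, so $u=0$.
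\end{proof}

\subsection{Laplace and wave operators}\label{geometric}

In the next two statements, $X$ is any smooth complex vector field and $c$ is any smooth complex function.

\begin{theorem}
Let $(M,g)$ be a connected Riemannian manifold and $P=\Delta_g+X+c$. Then $P$ is hypercyclic on $C^\infty(M)$ if and only if $M$ is not compact. In this case, $P$ is mixing, chaotic and frequently hypercyclic, and has a hypercyclic subspace. If moreover $d\ge2$, it has a frequently hypercyclic subspace.
\end{theorem}
\begin{proof}
The operator $P$ is elliptic with real principal symbol, so Theorem~\ref{main} settles the compact case. Suppose that $M$ is not compact. By Aronszajn's theorem~\cite{Aronszajn}, a solution of $(Q-\lambda)u=0$ on a connected open set is zero if it vanishes on a non-empty open subset. Hence $Q$ has no eigenfunction. For the same reason, $M$ is uniformly $P$-convex: we take for $K'$ the union of $K$ and of the relatively compact components of $M\setminus K$, which is a compact set. Theorems~\ref{main} and~\ref{fhc} therefore apply.

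Let $d\ge2$, and let $x_1,\dots,x_N$ be distinct points of $M$. Suppose that $v=\sum_jc_j\delta_{x_j}$ annihilates $\ker P$. By Proposition~\ref{span}, $v=Qu$ with $u\in\E(M)$. The complement of these points is connected, so $u$ is supported in $\{x_1,\dots,x_N\}$. If $u$ were non-zero, ellipticity would show that $Qu$ has order at least $2$. Thus $v=0$, and the evaluations at distinct points are linearly independent on $\ker P$. The last assumption of Theorem~\ref{fhc} then holds for any infinite compact set.
\end{proof}

\begin{theorem}
Let $(M,g)$ be a connected globally hyperbolic Lorentzian manifold of dimension $d\ge2$. Then $P=\Box_g+X+c$ is mixing and chaotic on $C^\infty(M)$ and has a frequently hypercyclic subspace.
\end{theorem}
\begin{proof}
We use the following facts from \cite[Chapter 3 and Appendix A.5]{BGP}. Bicharacteristics project to null geodesics, and an inextendible causal curve leaves every compact set. Hence $P$ is of real principal type. The operator $Q-\lambda$ has retarded and advanced Green operators, and both are left inverses of $Q-\lambda$ on $\E(M)$. Therefore
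\[\supp u\subset J^+(K)\cap J^-(K)\quad\text{if $u\in\E(M)$ and }\supp\,(Q-\lambda)u\subset K.\]
Here $J^\pm(K)$ are the causal future and past of $K$. Their intersection is compact, does not depend on $\lambda$, and is empty if $K$ is empty. Thus $Q$ has no eigenfunction and $M$ is uniformly $P$-convex. Finally, $Pf=0$ has a global solution for all smooth compactly supported Cauchy data on a spacelike Cauchy hypersurface. We conclude by Theorems~\ref{main} and~\ref{fhc}.
\end{proof}

\subsection{Operators that are not hypercyclic}\label{counter}

We end by showing that none of the conditions in Theorem~\ref{main} can be dropped. First, condition (4) is a real restriction, even for elliptic operators on Euclidean space.

\begin{example}
Pli\'s~\cite{Plis} constructed an elliptic operator $L$ with smooth coefficients on $\R^3$ such that $Lu=0$ for some non-zero test function $u$. The transpose of $L^*L$ is then of real principal type and is not hypercyclic.
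\end{example}

Next, the principal symbol has to be real.

\begin{example}\label{excomplex}
Let $P_1=e^{ix}\,d/dx$ on $\R$. This operator is elliptic, and its transpose has no eigenfunction by uniqueness for ordinary differential equations. Let $z(x)=ie^{-ix}$, so that $z'P_1f=f'$ and $z(0)=z(2\pi)=i$. Repeated integration by parts gives, for every $n\ge1$,
\[f(2\pi)-f(0)=\int_0^{2\pi}\frac{(i-z(x))^{n-1}}{(n-1)!}\,z'(x)\,P_1^nf(x)\,dx.\]
If $f(2\pi)\ne f(0)$, it follows that $\sup_{[0,2\pi]}|P_1^nf|\to\infty$. These functions $f$ form a non-empty open set, so $P_1$ is not hypercyclic. Here the second obstruction of Theorem~\ref{general} does occur, since $\delta_{2\pi}-\delta_0\in V_{[0,2\pi]}$.
\end{example}

Finally, the condition on bicharacteristics is needed, even for wave operators.

\begin{example}
On $\R\times(\R/2\pi\Z)$, let $P=2\partial_x\partial_y+e^{ix}\partial_x$. Its principal symbol is real and has simple characteristics, but some bicharacteristics are periodic. If $u$ were an eigenfunction of the transpose, its Fourier coefficients in $y$ would satisfy
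\[\big((2ik-e^{ix})u_k\big)'=\lambda u_k.\]
Since $2ik-e^{ix}$ never vanishes and $u_k$ has compact support, all the $u_k$ would be zero. So condition (4) holds. However, averaging in $y$ maps $C^\infty(\R\times(\R/2\pi\Z))$ onto $C^\infty(\R)$ and intertwines $P$ with $P_1$. Hence $P$ is not hypercyclic.
\end{example}

\begin{remark}
For elliptic operators with complex principal symbol, Theorem~\ref{general} still gives a necessary and sufficient condition. We do not know a geometric description of the case where all the spaces $V_K$ vanish. Nor do we know whether the operators of Theorem~\ref{main} are frequently hypercyclic without a convexity assumption.
\end{remark}

\end{document}
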